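\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Obstructed tangent bundles by a dimension count]{The tangent bundle of a Kummer-type manifold is obstructed: a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottini proved that the tangent bundle of a hyper-K\"ahler fourfold of generalized Kummer type has a first-order deformation with non-zero Yoneda square. We give a short proof that uses only basic Hodge theory and two Hodge numbers. A non-zero class in $H^{2,1}$ deforms the tangent bundle, and this deformation induces a linear map from $H^{1,1}\cong\C^5$ to $H^{1,2}\cong\C^4$. The kernel is isotropic. If the Yoneda square vanished, the image would be isotropic too, giving $5\le 2+2$. The argument extends to Kummer type in every dimension at least four, and to every hyper-K\"ahler manifold with $b_2\ge5$ and $b_3\ne0$.
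\end{abstract}

\maketitle

\section{Introduction}

A hyper-K\"ahler manifold is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\sigma$. It is of $\Kum_n$-type if it is a deformation of the $2n$-dimensional generalized Kummer variety $K_n(A)$ of an abelian surface $A$. We write $H^{p,q}=H^q(X,\Omega_X^p)$.

\begin{Thm}\label{main}
Let $X$ be a hyper-K\"ahler manifold of $\Kum_2$-type. There is a linear map
\[
\C^4\cong H^{2,1}\longrightarrow\Ext^1(T_X,T_X),\qquad \alpha\longmapsto\gamma_\alpha,
\]
such that $\gamma_\alpha\cup\gamma_\alpha\neq0$ in $\Ext^2(T_X,T_X)$ for every $\alpha\ne0$. In particular, the Kuranishi space $\Def(T_X)$ is singular at $[T_X]$.
\end{Thm}

\subsection*{What was known}
The existence of a class with non-zero square, and hence the singularity of $\Def(T_X)$, is the main theorem of Bottini \cite[Theorem 1.1]{Bo}. It gave the first example of a stable hyperholomorphic bundle with obstructed deformations. His proof, the only one we know of, has three stages.
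\begin{enumerate}
\item He builds a two-dimensional space of classes on $K_2(A)$ from $\mathfrak S_3$-invariant tensors on an abelian fourfold, using the extension theorem for reflexive differential forms \cite{KS}.
\item He computes their squares on an \'etale cover of an open subset. When $A$ is a product of elliptic curves, he detects the squares on a complete surface in that cover.
\item He passes to arbitrary $X$ by two theorems of Verbitsky: connectedness by chains of twistor lines \cite{V1}, and constancy of the $\Ext$-algebra of a hyperholomorphic bundle along such lines \cite{V2}.
\end{enumerate}

\subsection*{What is new}
Our proof, given in full in Section~\ref{proof}, needs none of these stages. It works directly on the given $X$, and it detects the Yoneda square by its action $H^{1,1}\to H^{1,3}$. This action is computed in the ordinary cohomology ring, where the Leibniz rule and a dimension count show that it is non-zero.

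The proof also gives more: a four-dimensional space of obstructed directions, and the following extension, proved in Section~\ref{higher}. That section is not needed for Theorem~\ref{main}.

\begin{Thm}\label{general}
Let $X$ be a hyper-K\"ahler manifold of dimension $2n\ge4$. There is a linear map $H^{2,1}\to\Ext^1(T_X,T_X)$, $\alpha\mapsto\gamma_\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] If $X$ is of $\Kum_n$-type, then $\gamma_\alpha\cup\gamma_\alpha\ne0$ for every $\alpha\ne0$.
\item[(b)] If $b_2(X)\ge5$ and $b_3(X)\ne0$, then $\gamma_\alpha\cup\gamma_\alpha\ne0$ for some $\alpha$.
\end{enumerate}
In both cases $\Def(T_X)$ is singular at $[T_X]$.
\end{Thm}

\subsection*{Results used}
Besides the Hodge decomposition and Serre duality, we use only the following Hodge numbers. Every hyper-K\"ahler manifold has $H^{0,1}=H^{0,3}=0$ and $H^{0,2}=\C\bar\sigma$ \cite[\S4]{Be}. A manifold of $\Kum_n$-type with $n\ge2$ has $b_2=7$ \cite[\S7]{Be} and $b_3=8$ \cite{Go}, that is,
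\begin{equation}\label{hodge}
h^{1,1}=5,\qquad h^{2,1}=h^{1,2}=4 .
\end{equation}
The final remark shows that elementary lower bounds can replace \eqref{hodge} if one only wants Bottini's statement.

\subsection*{Credit for ideas}
The idea of deforming $T_X$ by classes in $H^1(X,\Omega_X^2)$ is taken from \cite{Bo}. The Lefschetz isomorphisms for $\sigma$ are classical; see \cite{Fu}. Step~1 below is a special case of the hard Lefschetz property of non-isotropic classes \cite{V1,LL}. We prove it directly, by differentiating relations along a Kodaira--Spencer class, in the spirit of Beauville's study of the period map \cite{Be}. The known link between $H^3$ and the spin representation attached to $H^2$ \cite{LL,OG,Vo} suggested the argument but is not used in it.

\section{Proof of Theorem \ref{main}}\label{proof}

Juxtaposition denotes the product in the graded-commutative ring $\bigoplus H^{p,q}$. A subspace is \emph{isotropic} for a bilinear form if the form vanishes identically on it. If the form is non-degenerate, such a subspace has at most half the dimension of the whole space.

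Since $\sigma$ is symplectic, $\sigma\wedge\colon\Omega^1_X\to\Omega^3_X$ is an isomorphism of vector bundles. Taking cohomology, and then complex conjugates, we get isomorphisms
\begin{equation}\label{lef}
\sigma\colon H^{1,k}\xrightarrow{\ \sim\ }H^{3,k},
\qquad
\bar\sigma\colon H^{k,1}\xrightarrow{\ \sim\ }H^{k,3}
\end{equation}
for all $k$. By Serre duality, the bilinear forms
\[
(x,y)=\int_X\sigma\bar\sigma\,xy\quad\text{on }H^{1,1},
\qquad
\langle u,v\rangle=\int_X\sigma\,uv\quad\text{on }H^{1,2}
\]
are therefore non-degenerate. The first is symmetric and the second is skew.

\subsection*{The class}
Fix $0\ne\alpha\in H^{2,1}=H^1(X,\Omega^2_X)$. The bundle map
\[
\Omega_X^2\longrightarrow\End(\Omega^1_X),\qquad a\longmapsto(\sigma\wedge)^{-1}\circ(a\wedge),
\]
sends $\alpha$ to a class $\gamma_\alpha\in\Ext^1(\Omega^1_X,\Omega^1_X)=\Ext^1(T_X,T_X)$, where we identify $T_X$ with $\Omega^1_X$ using $\sigma$. Let $g\colon H^{1,k}\to H^{1,k+1}$ be the Yoneda action of $\gamma_\alpha$ on $H^*(X,\Omega_X^1)$. Then $\gamma_\alpha\cup\gamma_\alpha$ acts as $g\circ g$, and by construction
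\begin{equation}\label{def}
\sigma\,g(z)=\alpha z\qquad\text{for all }z\in H^{1,k}.
\end{equation}

\subsection*{Step 1: the kernel of $g\colon H^{1,1}\to H^{1,2}$ is isotropic}
Let $x\in H^{1,1}$ satisfy $g(x)=0$. Regard $x$ as a class in $H^1(X,T_X)$, and let
\[
\delta\colon H^{p,q}\longrightarrow H^{p-1,q+1}
\]
be contraction with this class. Then
\[
\delta\sigma=x,\qquad \delta(ab)=(\delta a)\,b+a\,(\delta b).
\]
(If the class is represented locally by $\sum_j\theta_j\otimes\partial/\partial z_j$, with $\bar\partial$-closed $(0,1)$-forms $\theta_j$, then $\delta$ is induced by $\sum_j\theta_j\wedge\iota_{\partial/\partial z_j}$. This is an even derivation of the algebra of forms, and it commutes with $\bar\partial$.)

We apply $\delta$ to three products that vanish.
\begin{enumerate}
\item[(i)] We have $\sigma\alpha=0$, since $H^{4,1}\cong H^1(X,\mathcal O_X)=0$. Also $x\alpha=\sigma g(x)=0$. Hence
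\[
0=\delta(\sigma\alpha)=x\alpha+\sigma\,\delta\alpha=\sigma\,\delta\alpha .
\]
As $\delta\alpha\in H^{1,2}$, \eqref{lef} gives $\delta\alpha=0$.
\item[(ii)] From $x\alpha=0$ we now get
\[
0=\delta(x\alpha)=(\delta x)\,\alpha .
\]
Here $\delta x\in H^{0,2}=\C\bar\sigma$, and $\bar\sigma\alpha\ne0$ by \eqref{lef}. So $\delta x=0$.
\item[(iii)] We have $\sigma^2x=0$, since it has type $(5,1)$. Hence
\[
0=\delta(\sigma^2x)=2\sigma x^2 .
\]
\end{enumerate}
Thus $(x,x)=0$ for every $x$ in the kernel. By polarization, the kernel is isotropic.

\subsection*{Step 2: if $\gamma_\alpha\cup\gamma_\alpha=0$, the image of $g\colon H^{1,1}\to H^{1,2}$ is isotropic}
In this case $g\circ g=0$. For $x,y\in H^{1,1}$, two applications of \eqref{def} give
\[
\sigma\,g(x)\,g(y)=x\,\alpha\,g(y)=x\,\sigma\,g(g(y))=0 .
\]
Hence $\langle g(x),g(y)\rangle=0$.

\subsection*{Conclusion}
Suppose that $\gamma_\alpha\cup\gamma_\alpha=0$. By \eqref{hodge} and the two steps, both the kernel and the image of $g\colon H^{1,1}\to H^{1,2}$ have dimension at most $2$. Then $5=h^{1,1}\le2+2$, which is absurd. Therefore $\gamma_\alpha\cup\gamma_\alpha\ne0$.

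The last assertion follows in the usual way. If $\Def(T_X)$ were smooth, $\gamma_\alpha$ would be tangent to a family $\bar\partial+t\eta_1+t^2\eta_2+\cdots$ of holomorphic structures on $T_X$, with $[\eta_1]=\gamma_\alpha$. Integrability at order $t^2$ reads $\bar\partial\eta_2+\eta_1\wedge\eta_1=0$, which would give $\gamma_\alpha\cup\gamma_\alpha=0$. \qed

\section{Proof of Theorem \ref{general}}\label{higher}

Now let $\dim X=2n\ge4$. For $p\le n$, the bundle map $\sigma^{n-p}\wedge\colon\Omega_X^p\to\Omega_X^{2n-p}$ is an isomorphism, by linear algebra. So \eqref{lef} becomes
\begin{equation}\label{lefn}
\sigma^{n-p}\colon H^{p,k}\xrightarrow{\ \sim\ }H^{2n-p,k},
\qquad
\bar\sigma^{n-p}\colon H^{k,p}\xrightarrow{\ \sim\ }H^{k,2n-p},
\end{equation}
and we have non-degenerate forms
\[
(x,y)=\int_X(\sigma\bar\sigma)^{n-1}xy\quad\text{on }H^{1,1},
\qquad
\langle u,v\rangle=\int_X\sigma^{n-1}\bar\sigma^{n-2}uv\quad\text{on }H^{1,2}.
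\]
Define $\gamma_\alpha$ using the bundle map $a\mapsto(\sigma^{n-1}\wedge)^{-1}\circ(\sigma^{n-2}\wedge a\wedge)$. Its action $g_\alpha$ on $H^*(X,\Omega^1_X)$ satisfies
\[
\sigma^{n-1}g_\alpha(z)=\sigma^{n-2}\alpha z .
\]

\subsection*{The two steps still hold}
For Step 1, let $\alpha\ne0$, let $x\in H^{1,1}$ satisfy $g_\alpha(x)=0$, and let $\delta$ be the contraction with $\delta\sigma=x$. We have $\sigma^{n-1}\alpha\in H^{2n,1}=0$, so
\[
0=\delta(\sigma^{n-1}\alpha)=(n-1)\sigma^{n-2}x\alpha+\sigma^{n-1}\delta\alpha=\sigma^{n-1}\delta\alpha .
\]
By \eqref{lefn}, $\delta\alpha=0$. Write $\delta^2\sigma=\delta x=c\bar\sigma$ with $c\in\C$. Since $\delta^3\sigma=0$ for reasons of type, the Leibniz rule gives
\[
0=\delta^{2n-2}(\sigma^{n-1}\alpha)=\frac{(2n-2)!}{2^{n-1}}\,c^{n-1}\,\bar\sigma^{n-1}\alpha .
\]
By \eqref{lefn}, $\bar\sigma^{n-1}\alpha\ne0$, so $c=0$. Finally $\sigma^nx=0$ for reasons of type, so $0=\delta(\sigma^nx)=n\sigma^{n-1}x^2$. Hence $(x,x)=0$.

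Step 2 follows from the identity
\[
\sigma^{n-1}g_\alpha(x)\,g_\alpha(y)=x\,\sigma^{n-2}\alpha\,g_\alpha(y)=x\,\sigma^{n-1}g_\alpha(g_\alpha(y)).
\]

\subsection*{Proof of (a)}
The Hodge numbers \eqref{hodge} hold for all $n\ge2$, so the same dimension count applies.

\subsection*{Proof of (b)}
The hypotheses say that $h^{1,1}\ge3$ and $H^{2,1}\ne0$. Suppose that $\gamma_\alpha\cup\gamma_\alpha=0$ for all $\alpha$. For $x\in H^{1,1}$, define a linear map
\[
C_x\colon H^{2,1}\longrightarrow H^{1,2},\qquad C_x\alpha=g_\alpha(x).
\]
Step 2 gives $\langle C_x\alpha,C_y\alpha\rangle=0$ for all $x,y,\alpha$. Polarizing in $\alpha$ and using that $\langle\,,\rangle$ is skew, we get
\begin{equation}\label{sym}
\langle C_x\alpha,C_y\beta\rangle=\langle C_y\alpha,C_x\beta\rangle
\qquad\text{for all }\alpha,\beta\in H^{2,1}.
\end{equation}

Choose $w\in H^{1,1}$ with $(w,w)\ne0$. By Step 1, $C_w$ is injective, hence bijective. Put $M_x=C_w^{-1}C_x$, and let $B$ be the non-degenerate form $B(\alpha,\beta)=\langle C_w\alpha,C_w\beta\rangle$ on $H^{2,1}$. Then \eqref{sym} reads
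\[
B(M_x\alpha,M_y\beta)=B(M_y\alpha,M_x\beta).
\]
The case $y=w$ gives $B(M_x\alpha,\beta)=B(\alpha,M_x\beta)$. The general case then gives $B(\alpha,M_xM_y\beta)=B(\alpha,M_yM_x\beta)$. So the operators $M_x$ commute, and they have a common eigenvector $\alpha\ne0$.

For this $\alpha$, every $g_\alpha(x)=C_wM_x\alpha$ is a multiple of $C_w\alpha$. Hence the kernel of $g_\alpha$ on $H^{1,1}$ has dimension at least $h^{1,1}-1$. It is isotropic by Step 1, so $h^{1,1}-1\le h^{1,1}/2$. This contradicts $h^{1,1}\ge3$ and proves (b).

In both cases, the singularity of $\Def(T_X)$ follows as in Section~\ref{proof}. \qed

\begin{Rem}
By part (b), Bottini's statement needs only $b_2\ge5$ and $b_3\ne0$ for $K_2(A)$. These bounds can be checked by hand. Let $P\subset A^3$ be the kernel of the summation map, with projections $p_1,p_2,p_3\colon P\to A$. The Hilbert--Chow map $K_2(A)\to P/\mathfrak S_3$ has degree one, and the ring $H^*(P/\mathfrak S_3,\C)=H^*(P,\C)^{\mathfrak S_3}$ satisfies Poincar\'e duality. So this ring injects into $H^*(K_2(A),\C)$. For $a\in H^k(A,\C)$, the invariant class $\sum_ip_i^*a$ pulls back to $(2+(-2)^k)\,a$ under the map $A\to P$, $t\mapsto(t,t,-2t)$. Taking $k=2$ and $k=3$ gives $b_2\ge6$ and $b_3\ge4$.
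\end{Rem}

\end{document}
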